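# Optimal stopping games under nondominated uncertainty: a minimax theorem for Borel payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stopper minimises $\sup_{P\in\mathcal P}E^P[X_\sigma]$, where $\mathcal P$ is a time-consistent set of possibly mutually singular laws, as for the $G$-expectation. The existing path-dependent theory requires uniform continuity in $\omega$. We prove that the game has a value, and that a Borel optimal stopping time exists, assuming only measurability, integrability and semicontinuity in time. No continuity in $\omega$, compactness or convexity is needed, and jumps are allowed. We deduce that robust Dynkin games have a value for an arbitrary Borel lower payoff, and obtain a superhedging duality for game options. Under the $G$-expectation, every Dynkin game with bounded, ordered, time-continuous payoffs has a saddle point. Examples show that neither path hypothesis of the minimax theorem can be dropped.

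## 1. Introduction

A sublinear expectation $\mathcal E=\sup_{P\in\mathcal P}E^P$ gives two stopping problems. The problem $\sup_\tau\mathcal E[X_\tau]$ is a control problem. The problem $\inf_\sigma\mathcal E[X_\sigma]$, faced by an ambiguity-averse agent, is a game. The basic questions are whether optimal times exist and whether
$$\inf_\sigma\sup_{P}E^P[X_\sigma]=\sup_P\inf_\sigma E^P[X_\sigma].\tag{1}$$

**Previous results.**

- Li [11] treats the control problem under the $G$-expectation for quasi-continuous payoffs. He treats the minimisation problem only in discrete time.
- Ekren, Touzi and Zhang [6] construct an optimal time for the control problem under uniform continuity and weak compactness.
- Nutz and Zhang [17] prove (1) and construct an optimal time. Their payoff is bounded and has a one-sided uniform modulus of continuity in $(t,\omega)$, and their conditional expectations must be uniformly continuous in $\omega$. Bayraktar and Yao [2] remove boundedness but keep the modulus. Perninge [18] allows degenerate Lipschitz SDEs and locally uniform moduli.
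- Bayraktar and Yao [3] prove that the robust Dynkin game has a value for uniformly continuous payoffs $L\le U$. Matoussi, Piozin and Possamaï [14] had studied it under an additional technical assumption.
- Rodrigues [19] removes regularity in $\omega$ from the construction of the Snell envelope of the control problem. He notes that the inf–sup problem requires a different approach.

For Markovian games see [1, 9]. For measurable games in discrete time see [13].

**What is new.** We prove (1), the existence of optimal times, and the existence of the value of the robust Dynkin game, with no regularity in $\omega$ of either the payoff or the model.

Two obstacles arise. The time discretisation used in [3, 11, 17] can converge to the wrong value (Example C). Also, conditional $G$-expectations of Borel functions need not be Borel [16], so the usual hitting time of the value process is not available as a Borel stopping time.

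We replace the value process by a *Borel supersolution with the same initial value*. It is built one date at a time, as in Urysohn's lemma, using the reflection theorem of descriptive set theory. We then extract a stopping rule from it without proving that it has regular paths.

Three ideas are borrowed: the martingale dual of optimal stopping [4, 20], the coding of stopping times by laws on an enlarged space [8], and Borel approximation from above in gambling theory [12].

## 2. Setting and results

Let $(\Omega,\mathcal F)$ be a standard Borel space. Let $(\mathcal F_t)_{t\in[0,1]}$ be a filtration of countably generated sub-$\sigma$-fields, with $\mathcal F_0$ trivial. The spaces of continuous or càdlàg paths with their raw filtrations are examples. An infinite horizon is covered by identifying $[0,\infty]$ with $[0,1]$.

Write $[\omega]_t$ for the atom of $\mathcal F_t$ containing $\omega$, and $P^{t,\omega}$ for a regular conditional distribution of $P$ given $\mathcal F_t$.

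Let $\mathcal T$ be the set of maps $\sigma:\Omega\to[0,1]$ with $\{\sigma<t\}\in\mathcal F_t$ for all $t$. No completion is taken, so these stopping times are Borel. Those with values in $[s,t]$ form $\mathcal T_{s,t}$.

Fix a countable dense set $\mathbb D\subset[0,1]$ containing $0$ and $1$. For $t\in\mathbb D\setminus\{1\}$, let $\mathcal P_t(\omega)$ be a nonempty set of probabilities carried by $[\omega]_t$ and depending only on $[\omega]_t$. Put $\mathcal P=\mathcal P_0(\omega)$. We assume the usual dynamic programming conditions [16], at deterministic times only.

- **(P1)** For each $t$, the set $\{(\omega,P):P\in\mathcal P_t(\omega)\}$ is analytic.

For $s<t<1$ in $\mathbb D$ and $P\in\mathcal P_s(\bar\omega)$:

- **(P2)** $P^{t,\omega}\in\mathcal P_t(\omega)$ for $P$-a.e. $\omega$.
- **(P3)** If $\nu$ is an $\mathcal F_t$-measurable kernel with $\nu_\omega\in\mathcal P_t(\omega)$ $P$-a.s., then $\int\nu_\omega\,P(d\omega)\in\mathcal P_s(\bar\omega)$.

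These hold for $G$-expectations and random $G$-expectations [16], and for nonlinear Lévy processes [15].

A **payoff** is a map $X:[0,1]\times\Omega\to\mathbb R$ with two properties.

- Its restriction to $[0,t)\times\Omega$ is $\mathcal B\otimes\mathcal F_t$-measurable for every $t$, and $X_1$ is $\mathcal F_1$-measurable.
- For each $t\in\mathbb D$ there is an $\mathcal F_t$-measurable $\xi_t\ge\sup_{u\le t}|X_u|$ that is integrable under each member of each $\mathcal P_s(\omega)$.

No uniformity in $P$ is required. Every bounded progressive process is a payoff. We use the following conditions.

- **(X1)** All paths are right lower semicontinuous: $X_t\le\liminf_{u\downarrow t}X_u$ for $t<1$.
- **(X2)** $\inf_{s\le u<t}X_u$ is $\mathcal F_t$-measurable for all $s<t$ in $\mathbb D$.
- **(X3)** If $\sigma_n\uparrow\sigma$ in $\mathcal T$, then $X_\sigma\le\liminf_n X_{\sigma_n}$ $P$-a.s. for every $P\in\mathcal P$.

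Condition (X2) is automatic if the paths are of Baire class one (Section 3). Thus **right-continuous payoffs satisfy (X1)–(X2), and payoffs with lower semicontinuous paths satisfy (X1)–(X3).**

**Theorem 1.** If a payoff $X$ satisfies (X1) and (X2), then
$$\inf_{\sigma\in\mathcal T}\sup_{P\in\mathcal P}E^P[X_\sigma]=\sup_{P\in\mathcal P}\inf_{\sigma\in\mathcal T}E^P[X_\sigma].$$
If (X3) also holds, the infimum on the left is attained.

For two payoffs $L,U$, put
$$R(\tau,\sigma)=L_\tau1_{\{\tau\le\sigma\}}+U_\sigma1_{\{\sigma<\tau\}}.$$

**Theorem 2.** Let $U$ satisfy (X1) and (X2), and let $L$ be any payoff. Then
$$\inf_{\sigma\in\mathcal T}\sup_{\tau\in\mathcal T}\sup_{P\in\mathcal P}E^P[R(\tau,\sigma)]=\sup_{P\in\mathcal P}\sup_{\tau\in\mathcal T}\inf_{\sigma\in\mathcal T}E^P[R(\tau,\sigma)].$$
Hence all six orders of the three optimisations give the same value. If $L\le U$ and $U$ has lower semicontinuous paths, the infimum on the left is attained.

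For the $G$-expectation $\hat{\mathbb E}$, the space $\Omega$ consists of continuous $\mathbb R^d$-valued paths starting at $0$. The set $\mathcal P$ consists of the laws under which the canonical process $B$ is a martingale with absolutely continuous quadratic variation and $d\langle B\rangle_t/dt\in\Gamma$. Here $\Gamma$ is a compact convex set of positive semidefinite matrices with more than one element.

**Theorem 3.** Under the $G$-expectation, let $L\le U$ be payoffs with continuous paths. There are $\tau^*,\sigma^*\in\mathcal T$ such that
$$\hat{\mathbb E}[R(\tau,\sigma^*)]\le\hat{\mathbb E}[R(\tau^*,\sigma^*)]\le\hat{\mathbb E}[R(\tau^*,\sigma)]\qquad\text{for all }\tau,\sigma\in\mathcal T.$$
Moreover, for every payoff $X$ with continuous paths, both $\sup_\tau\hat{\mathbb E}[X_\tau]$ and $\inf_\sigma\hat{\mathbb E}[X_\sigma]$ are attained in $\mathcal T$.

For the financial application, consider a market with right-continuous gains processes $H\cdot S$ that has the following property.

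- **(AD)** For every bounded càdlàg payoff $C$, the least $x$ such that $x+H\cdot S\ge C$ quasi-surely for some admissible $H$ equals $\sup_P\sup_\tau E^P[C_\tau]$.

Rodrigues [19, §3] proves (AD) on Skorokhod space for saturated sets of $\sigma$-martingale measures with dominating diffusion. This includes uncertain volatility models.

**Corollary 4.** Assume (AD), and let $L\le U$ be bounded càdlàg payoffs. Define the seller's price of the game option as the infimum of those $x$ for which some $\sigma\in\mathcal T$ and some admissible $H$ satisfy $x+(H\cdot S)_t\ge R(t,\sigma)$ for all $t$, quasi-surely. This price is the supremum of the classical Dynkin values,
$$\sup_{P\in\mathcal P}\inf_\sigma\sup_\tau E^P[R(\tau,\sigma)].$$

We do not claim that a worst-case $P$ exists. We also work under (P1)–(P3), so the approximate pasting conditions of [2, 3] and the control-dependent running costs of [18] are not covered.

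## 3. Tools

A function $f$ is *upper semianalytic* (u.s.a.) if every set $\{f>c\}$ is analytic. Choose Borel maps $\pi_t:\Omega\to[0,1]$ generating $\mathcal F_t$. We use the following standard facts, in which $Y$ and $\mathsf E$ are standard Borel spaces.

**(F1)** A Borel function constant on the atoms of $\mathcal F_t$ is $\mathcal F_t$-measurable (Blackwell's theorem). A u.s.a. function constant on these atoms is a u.s.a. function of $\pi_t$. Under any $P$ it therefore agrees a.s. with an $\mathcal F_t$-measurable function.

**(F2)** If $A\subset Y\times\mathsf E$ is analytic, then $(y,Q)\mapsto Q(A_y)$ is u.s.a., where $Q$ ranges over the probabilities on $\mathsf E$ [10, §29].

**(F3)** Let $\Lambda\subset\Omega\times\mathsf E$ be analytic. Suppose $\Lambda_\omega$ depends only on $[\omega]_t$ and is nonempty $P$-a.s. Then some $\mathcal F_t$-measurable $\nu$ satisfies $\nu_\omega\in\Lambda_\omega$ $P$-a.s. This is the Jankov–von Neumann theorem [10, 18.1], applied through $\pi_t$ and followed by a modification on a null set.

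**(F4) First reflection theorem** ([10, 35.10], applied to complements). Let $\Phi$ be a family of subsets of a Polish space $\mathsf E$. Suppose $\{y:A_y\in\Phi\}$ is coanalytic for every Polish $Y$ and every analytic $A\subset Y\times\mathsf E$. Then each analytic member of $\Phi$ is contained in a Borel member of $\Phi$.

**(F5)** Under the usual conditions, let $J$ be an optional process of class (D) on $[s,t]$. There is a càdlàg martingale $M\le J$ with $E[M_t]=\inf_\sigma E[J_\sigma]$. It is the martingale part of the Mertens decomposition of the lower Snell envelope of $J$; see [5, Appendix I] and [7].

We can now justify the remark on (X2). If the paths are of Baire class one, the sets $\{u\in[s,t):X_u(\omega)<c\}$ are $\sigma$-compact. A Borel set with $\sigma$-compact sections has Borel projection, by the Arsenin–Kunugui theorem [10, 18.18]. Hence $\inf_{[s,t)}X$ is Borel, and (F1) applies.

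Let $\bar\Omega=\Omega\times[0,1]$, with second coordinate $\theta$. For a probability $P$ on $\Omega$ and $\tau\in\mathcal T$, let $P\star\tau$ be the law of $(\omega,\tau(\omega))$. Let $\mathcal K$ be the set of all such laws.

**Lemma 5.** (a) The set $\mathcal K$ is Borel.

(b) Fix $P$, $\tau\in\mathcal T$ and $s\in\mathbb D$. Let $\omega\mapsto Q_\omega$ be an $\mathcal F_s$-measurable kernel. Suppose that, $P$-a.s., $Q_\omega$ belongs to $\mathcal K$ and is carried by $[\omega]_s\times\{u:u\wedge s=\tau(\omega)\wedge s\}$. Then $Q=\int Q_\omega\,P(d\omega)$ belongs to $\mathcal K$.

*Proof.* Let $\mathcal A_r$ be a countable algebra generating $\mathcal F_r$. We claim that $Q\in\mathcal K$ if and only if
$$\inf_{A\in\mathcal A_r}Q(\{\theta<r\}\,\triangle\, A)=0\qquad\text{for all }r\in\mathbb D.\tag{2}$$
Necessity is clear. If (2) holds, then $\{\theta<r\}$ equals some $A_r\in\mathcal F_r$ a.s. The time $\inf\{r\in\mathbb D:\omega\in A_r\}\wedge1$ belongs to $\mathcal T$ and equals $\theta$ a.s. This proves the claim and (a).

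For (b), if $r\le s$, then $\{\theta<r\}=\{\tau<r\}$ $Q$-a.s. Let $r>s$ and $\delta>0$, and enumerate $\mathcal A_r=\{A_1,A_2,\dots\}$. Let $k(\omega)$ be the first index with $Q_\omega(\{\theta<r\}\triangle A_k)<\delta$. It is $\mathcal F_s$-measurable and a.s. finite. The set $A=\bigcup_j(\{k=j\}\cap A_j)$ lies in $\mathcal F_r$ and satisfies $Q(\{\theta<r\}\triangle A)\le\delta$. So (2) holds. ∎

In Sections 4 and 5, $X$ is a payoff satisfying (X1) and (X2), and
$$V=\sup_{P\in\mathcal P}\inf_{\sigma\in\mathcal T}E^P[X_\sigma].$$
Write $\mathbb D=\bigcup_n\mathbb D_n$, where $\mathbb D_1=\{0,1\}$ and each $\mathbb D_{n+1}$ adds one point to $\mathbb D_n$. Thus $\mathbb D_n$ cuts $[0,1]$ into $n$ intervals. For a family $(z_q)$ indexed by points of $\mathbb D$, put
$$\underline z_u=\liminf_{q\to u,\ q>u,\ q\in\mathbb D}z_q.$$

## 4. A Borel supersolution

**Lemma 6.** For $s<t$ in $\mathbb D$, the set
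$$\{(\omega,z)\in\Omega\times\mathbb R^{\mathbb D\cap[s,t]}:\ X_u(\omega)<\underline z_u\text{ for some }u\in[s,t)\}$$
belongs to $\mathcal F_t\otimes\mathcal B$.

*Proof.* For $q\in\mathbb D\cap(s,t]$ and $c\in\mathbb Q$, let
$$a=a_{q,c}(z)=\sup\big(\{s\}\cup\{p\in\mathbb D\cap[s,q]:z_p<c\}\big).$$
If $u\in[a,q)$, then $\underline z_u\ge c$. Conversely, if $\underline z_u>c$, then $u\in[a_{q,c},q)$ for some $q$. So the set in question is
$$\bigcup_{q,c}\Big\{a<q,\ \inf_{[a,q)}X<c\Big\}.$$
On $\{a<q\}$ we have $\inf_{[a,q)}X=X_a\wedge\inf_{p\in\mathbb D\cap(a,q)}\inf_{[p,q)}X$, which is measurable by (X2). ∎

For $t\in\mathbb D\setminus\{1\}$, let $\mathcal H_t$ be the set of u.s.a. functions $f$, constant on the atoms of $\mathcal F_t$, such that
$$-E^P[\xi_1]\le f(\omega)\le\xi_t(\omega)\qquad\text{for all }\omega\text{ and all }P\in\mathcal P_t(\omega).$$
Both bounds are finite, since $\xi_t(\omega)=E^P[\xi_t]$ for such $P$. Put $\mathcal H_1=\{X_1\}$. By (P2), for $s\le t$, $P\in\mathcal P_s(\omega)$ and $f\in\mathcal H_t$,
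$$-E^P[\xi_1\mid\mathcal F_t]\le f\le\xi_t\qquad P\text{-a.s.}\tag{3}$$

For $f\in\mathcal H_t$, let $X^f_u=X_u$ for $u<t$ and $X_t^f=f$. For $s<t$ in $\mathbb D$ define
$$v_{s,t}(P,f)=\inf_{\sigma\in\mathcal T_{s,t}}E^P[X^f_\sigma],\qquad \Psi_{s,t}f(\omega)=\sup_{P\in\mathcal P_s(\omega)}v_{s,t}(P,f).$$
For $P\in\mathcal P_s(\omega)$ we have
$$-E^P[\xi_1]\le v_{s,t}(P,f)\le\xi_s(\omega).\tag{4}$$
The lower bound follows from (3) and $\{\sigma=t\}\in\mathcal F_t$. The upper bound follows by taking $\sigma=s$. In particular, $V=\Psi_{0,1}X_1$ is finite.

**Lemma 7.** Let $Y$ be Polish, and let $f:Y\times\Omega\to\mathbb R$ be u.s.a. with $f_y\in\mathcal H_t$ for all $y$. Then
$$\{(y,\omega,P,c):P\in\mathcal P_s(\omega),\ v_{s,t}(P,f_y)>c\}$$
is analytic. In particular, $\Psi_{s,t}$ maps $\mathcal H_t$ into $\mathcal H_s$.

*Proof.* Let $\mathsf D$ be the space of real càdlàg paths on $[s,t]$, with coordinate process $M$. Fix $P\in\mathcal P_s(\omega)$. We claim that $v_{s,t}(P,f_y)>c$ if and only if some probability $Q$ on $\Omega\times\mathsf D$ with first marginal $P$ satisfies:

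1. $(M_q)_{q\in\mathbb D\cap[s,t]}$ is a $Q$-martingale for the filtration $\mathcal F_q\otimes\sigma(M_r:r\le q)$, and $E^Q[M_t]>c$.
2. $Q$-a.s., $M_u\le X_u$ for all $u\in[s,t)$, and $M_t\le f_y$.

Suppose $Q$ exists, and let $\sigma\in\mathcal T_{s,t}$. Apply optional sampling at $\min\{q\in\mathbb D_n:q>\sigma\}\wedge t$ and let $n\to\infty$. Right-continuity and uniform integrability give
$$E^Q[M_t]=E^Q[M_\sigma]\le E^P[X^{f_y}_\sigma].$$
Hence $v_{s,t}(P,f_y)\ge E^Q[M_t]>c$.

Conversely, work in the usual $P$-augmentation of $(\mathcal F_u)_{u\in[s,t]}$. Each of its stopping times agrees a.s. with a member of $\mathcal T_{s,t}$. Apply (F5) to the optional projection of the progressive process $X^{f_y}$. This gives a càdlàg martingale $M$ with mean $v_{s,t}(P,f_y)$ such that $M_\sigma\le X^{f_y}_\sigma$ a.s. for every stopping time $\sigma$.

For $\delta>0$, consider the progressive set $\{u\in[s,t):X_u\le M_u-\delta\}$. Its debut is a stopping time. By (X1), the set contains its debut whenever it is nonempty. It is therefore a.s. empty, and the law of $(\omega,M)$ is the required $Q$. This proves the claim.

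Condition 1 and the marginal constraint are Borel in $(P,c,Q)$, since the $\sigma$-fields are countably generated. The event in condition 2 is analytic jointly with $y$, by Lemma 6 and $\underline M_u=M_u$. By (F2), condition 2 is analytic in $(y,Q)$. Intersect with the graph in (P1) and project out $Q$. The last assertion follows by another projection and (4). ∎

**Lemma 8.** If $r<s<t$ are in $\mathbb D$ and $f\in\mathcal H_t$ is Borel, then $\Psi_{r,s}\Psi_{s,t}f\le\Psi_{r,t}f$.

*Proof.* Put $g=\Psi_{s,t}f$. Fix $P\in\mathcal P_r(\bar\omega)$ and $\delta>0$. By (F1), $g$ has an $\mathcal F_s$-measurable $P$-version. Lemma 7 and (F3) then give an $\mathcal F_s$-measurable kernel $\nu$ such that, $P$-a.s.,
$$\nu_\omega\in\mathcal P_s(\omega),\qquad v_{s,t}(\nu_\omega,f)>g(\omega)-\delta.$$
By (P3), $\bar P=\int\nu_\omega\,P(d\omega)$ belongs to $\mathcal P_r(\bar\omega)$. For $\sigma\in\mathcal T_{r,t}$,
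$$E^{\bar P}[X^f_\sigma]=E^P\Big[X_\sigma1_{\{\sigma<s\}}+1_{\{\sigma\ge s\}}E^{\nu_\omega}[X^f_{\sigma\vee s}]\Big]\ge E^P[X^g_{\sigma\wedge s}]-\delta.$$
Thus $\Psi_{r,t}f(\bar\omega)\ge v_{r,s}(P,g)-\delta$. Take the supremum over $P$ and let $\delta\downarrow0$. ∎

**Lemma 9.** Let $s<t<1$ be in $\mathbb D$, let $f\in\mathcal H_t$, and let $g$ be Borel with $\Psi_{s,t}f\le g$. There is an $\mathcal F_t$-measurable $h\in\mathcal H_t$ with $h\ge f$ and $\Psi_{s,t}h\le g$.

*Proof.* Let $\mathsf E=[0,1]\times\mathbb Q$, with $\mathbb Q$ discrete. For analytic $A\subset\mathsf E$, put
$$k_A(\omega)=\sup\{c:(\pi_t(\omega),c)\in A\},\qquad f_A=\xi_t\wedge(f\vee k_A)\in\mathcal H_t.$$
Let $\Phi$ consist of the analytic sets $A$ with $\Psi_{s,t}f_A\le g$.

If $A\subset Y\times\mathsf E$ is analytic, then $(y,\omega)\mapsto f_{A_y}(\omega)$ is u.s.a. We have $A_y\notin\Phi$ exactly when $v_{s,t}(P,f_{A_y})>g(\omega)$ for some $\omega$ and some $P\in\mathcal P_s(\omega)$. By Lemma 7, this is an analytic condition on $y$. So (F4) applies to $\Phi$.

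The analytic set $A^0=\{(\pi_t(\omega),c):c<f(\omega)\}$ has $k_{A^0}=f$, so it belongs to $\Phi$. Choose a Borel $A^1\in\Phi$ containing $A^0$. Then $k_{A^1}\ge f$, and $h=f_{A^1}=\xi_t\wedge k_{A^1}$ has the required properties. ∎

**Proposition 10.** There are $\mathcal F_q$-measurable $Z_q\in\mathcal H_q$, $q\in\mathbb D$, with $Z_0=V$ and $Z_1=X_1$, such that
$$\Psi_{s,t}Z_t\le Z_s\quad\text{whenever $s<t$ are neighbours in some }\mathbb D_n.$$

*Proof.* The assertion for $\mathbb D_1$ is the definition of $V$. Suppose the new point $s$ of $\mathbb D_{n+1}$ lies between the neighbours $r<t$ of $\mathbb D_n$. By Lemma 8,
$$\Psi_{r,s}(\Psi_{s,t}Z_t)\le\Psi_{r,t}Z_t\le Z_r.$$
Lemma 9 gives an $\mathcal F_s$-measurable $Z_s\in\mathcal H_s$ with $\Psi_{s,t}Z_t\le Z_s$ and $\Psi_{r,s}Z_s\le Z_r$. ∎

## 5. Proof of Theorem 1

For $\varepsilon>0$, define
$$\sigma_\varepsilon=\inf\{u\in[0,1):X_u<\underline Z_u+\varepsilon\}\wedge1.$$
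Lemma 6 shows that $\sigma_\varepsilon\in\mathcal T$. This time does not depend on $P$. We shall prove
$$E^P[X_{\sigma_\varepsilon}]\le V+2\varepsilon\qquad\text{for every }P\in\mathcal P.\tag{5}$$
Fix $P\in\mathcal P$ and write $E=E^P$.

Consider a grid $t_0<\dots<t_m$ in $\mathbb D$ and times $\rho_k\in\mathcal T_{t_k,t_{k+1}}$. Their *concatenation* $\rho\in\mathcal T_{t_0,t_m}$ equals $\rho_k$ for the first $k$ with $\rho_k<t_{k+1}$, and equals $t_m$ if there is no such $k$. For any grid-valued $\gamma$, telescoping gives
$$X_\rho1_{\{\rho<\gamma\}}+Z_\gamma1_{\{\rho\ge\gamma\}}-Z_{t_0}=\sum_{k=0}^{m-1}1_{\{\rho\ge t_k,\ \gamma>t_k\}}\big(X^{Z_{t_{k+1}}}_{\rho_k}-Z_{t_k}\big).\tag{6}$$

**Lemma 11.** For $s<t$ in $\mathbb D$ and $\delta>0$, there is $\rho\in\mathcal T_{s,t}$ with
$$E[X^{Z_t}_\rho\mid\mathcal F_s]\le Z_s+\delta\quad\text{a.s.}$$

*Proof.* First let $s,t$ be neighbours in some $\mathbb D_n$. Let $\Lambda_\omega$ be the set of $Q\in\mathcal K$ with first marginal $P^{s,\omega}$ such that
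$$Q(s\le\theta\le t)=1,\qquad E^Q[X^{Z_t}_\theta]<Z_s(\omega)+\delta.$$
The graph of $\Lambda$ is Borel by Lemma 5(a). Its sections are a.s. nonempty by (P2) and Proposition 10.

Choose an $\mathcal F_s$-measurable selector $Q_\omega$ by (F3). Lemma 5(b), with $\tau\equiv s$, gives $\int Q_\omega\,P(d\omega)=P\star\rho$ for some $\rho\in\mathcal T_{s,t}$. For $A\in\mathcal F_s$,
$$E[1_AX_\rho^{Z_t}]=\int_AE^{Q_\omega}[X_\theta^{Z_t}]\,P(d\omega)\le E[1_A(Z_s+\delta)].$$

In general, choose $n$ with $s,t\in\mathbb D_n$. Concatenate such times, each with error $\delta/n$, along $\mathbb D_n\cap[s,t]$. Then use (6) with $\gamma=t$. ∎

The next lemma shows that a nearly optimal time for $P$ rarely stops outside the region that defines $\sigma_\varepsilon$.

**Lemma 12.** Suppose $\rho\in\mathcal T_{s,t}$ satisfies $E[X^{Z_t}_\rho]\le v_{s,t}(P,Z_t)+\eta$. Then:

(a) $E[1_A(X^{Z_t}_\rho-Z_s)]\le\eta$ for all $A\in\mathcal F_s$.

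(b) $P(\rho<t,\ X_\rho\ge\underline Z_\rho+\varepsilon)\le2\eta/\varepsilon$.

*Proof.* (a) Replace $\rho$ on $A$ by the time from Lemma 11. Near-optimality gives $E[1_AX_\rho^{Z_t}]\le E[1_AZ_s]+\delta+\eta$. Let $\delta\downarrow0$.

(b) Let $A$ be the event in question. Then $A\cap\{\rho<r\}\in\mathcal F_r$ for all $r$. With $\min\emptyset=\infty$, put
$$\kappa_n=\min\{q\in\mathbb D_n\cap(\rho,t):Z_q\le X_\rho-\varepsilon/2\},\qquad A_n=A\cap\{\kappa_n<\infty\}.$$
We have $A\cap\{\kappa_n=q\}\in\mathcal F_q$. By the definition of $\underline Z$, $A_n\uparrow A$.

Define $\rho'$ as follows. Off $A$ it equals $\rho$. On $A\setminus A_n$ it equals $t$. On $A\cap\{\kappa_n=q\}$ it equals the time given by Lemma 11 for $(q,t)$ and $\delta=1/n$. Then $\rho'\in\mathcal T_{s,t}$, and
$$-\eta\le E[X^{Z_t}_{\rho'}-X^{Z_t}_\rho]\le-\frac\varepsilon2P(A_n)+\frac1n+E\big[|Z_t-X_\rho|\,1_{A\setminus A_n}\big].$$
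Let $n\to\infty$. ∎

**Proof of (5).** Write $\sigma=\sigma_\varepsilon$. On each of the $n$ intervals of $\mathbb D_n$, choose a time as in Lemma 12 with $\eta=n^{-3}$. Let $\rho^n$ be their concatenation.

If $\rho^n<\sigma$, the event in Lemma 12(b) occurs on one of the intervals. So $P(\rho^n<\sigma)\le2/(\varepsilon n^2)$. By Borel–Cantelli,
$$\rho^n\ge\sigma\quad\text{for all large }n,\quad\text{a.s.}\tag{7}$$

Put
$$\gamma_n=\min\{q\in\mathbb D_n:q>\sigma,\ Z_q>X_\sigma-2\varepsilon\}\wedge1,$$
$$W_n=X_{\rho^n}1_{\{\rho^n<\gamma_n\}}+Z_{\gamma_n}1_{\{\rho^n\ge\gamma_n\}}.$$
For $q\in\mathbb D_n$, the event $\{\rho^n\ge q,\ \gamma_n>q\}$ lies in $\mathcal F_q$. Hence (6) and Lemma 12(a) give
$$E[W_n]\le V+n^{-2}.\tag{8}$$

We claim that $\liminf_nW_n\ge X_\sigma-2\varepsilon$ a.s. On $\{\sigma=1\}$, (7) gives $W_n=X_1$ eventually.

On $\{\sigma<1\}$, there are $u_j\ge\sigma$ with $u_j\to\sigma$ and $\underline Z_{u_j}>X_{u_j}-\varepsilon$. By (X1), $\underline Z_{u_j}>X_\sigma-2\varepsilon$ for large $j$. It follows that $\gamma_n\downarrow\sigma$ and that $Z_{\gamma_n}>X_\sigma-2\varepsilon$ eventually. This handles the indices with $\rho^n\ge\gamma_n$. For the other large indices, (7) gives $\sigma\le\rho^n<\gamma_n$, and (X1) applies again. The claim follows.

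By (3), $W_n\ge-\xi_1-E[\xi_1\mid\mathcal F_{\gamma_n}]$, and these lower bounds are uniformly integrable. Fatou's lemma and (8) give (5).

**Conclusion.** By (5), $\inf_\sigma\sup_PE^P[X_\sigma]\le V$. The reverse inequality always holds.

The times $\sigma_{1/n}$ increase to some $\sigma^*\in\mathcal T$. Under (X3), Fatou's lemma and (5) give $E^P[X_{\sigma^*}]\le V$ for every $P\in\mathcal P$. ∎

**Remark.** Apply Theorem 1 on the atom $[\omega]_t$ and the interval $[t,1]$, for $t\in\mathbb D\setminus\{1\}$. It gives
$$\inf_{\sigma\in\mathcal T_{t,1}}\sup_{P\in\mathcal P_t(\omega)}E^P[X_\sigma]=\Psi_{t,1}X_1(\omega)\quad\text{for every }\omega.$$
So the nonlinear Snell envelope of [17] is u.s.a., although it is defined as an uncountable infimum.

## 6. Dynkin games and game options

**Proof of Theorem 2.** We make $\tau$ part of the uncertain law. On $\bar\Omega$, let $\bar{\mathcal F}_t=\mathcal F_t\vee\sigma(\theta\wedge t)$. Let $\bar{\mathcal P}_t(\omega,u)$ be the set of $Q\in\mathcal K$ whose first marginal lies in $\mathcal P_t(\omega)$ and which satisfy $Q(\theta\wedge t=u\wedge t)=1$. These sets are nonempty and are carried by the atoms of $\bar{\mathcal F}_t$. At time zero,
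$$\bar{\mathcal P}=\{P\star\tau:P\in\mathcal P,\ \tau\in\mathcal T\}.$$

We check the three conditions.

- (P1) follows from Lemma 5(a) and (P1) for the original family.
- Under $P\star\tau$, we have $\theta\wedge t=\tau\wedge t$ a.s., and $\tau\wedge t$ is $\mathcal F_t$-measurable. So $P^{t,\omega}\star\tau$ is a conditional distribution given $\bar{\mathcal F}_t$. It belongs to $\bar{\mathcal P}_t(\omega,\tau(\omega))$ a.s., which is (P2).
- Let $\bar\nu$ be a kernel to be pasted to $P\star\tau$ at time $t$. Then $Q_\omega=\bar\nu_{(\omega,\tau(\omega))}$ is $\mathcal F_t$-measurable, and the pasted law is $\int Q_\omega\,P(d\omega)$. It lies in $\mathcal K$ by Lemma 5(b). Its first marginal is admissible by the original (P3), and the law of $\theta\wedge t$ is unchanged. This is (P3).

Define the payoff
$$\bar X_t(\omega,u)=U_t(\omega)1_{\{t<u\}}+L_u(\omega)1_{\{t\ge u\}}.$$
It satisfies (X1), whatever $L$ is. It also satisfies (X2). Indeed, $\inf_{[s,t)}\bar X$ is the infimum of the countably many quantities $\inf_{[s,q)}U$, for $q\in\mathbb D\cap(s,\theta\wedge t]$, together with $L_\theta$ when $\theta<t$. If $L\le U$ and $U$ has lower semicontinuous paths, then $\bar X$ has lower semicontinuous paths.

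Let $\bar\sigma$ be a stopping time on $\bar\Omega$, and put $\sigma=\bar\sigma(\cdot,1)\in\mathcal T$. The points $(\omega,u)$ and $(\omega,1)$ lie in the same atom of $\bar{\mathcal F}_u$. Hence $\bar\sigma(\omega,u)\wedge u=\sigma(\omega)\wedge u$, and so $\bar X_{\bar\sigma}=R(\theta,\sigma)$. Every $\sigma\in\mathcal T$ arises in this way. Theorem 1 for $\bar X$ is therefore exactly Theorem 2. ∎

**Proof of Corollary 4.** Fix $\sigma\in\mathcal T$. Put $C_t=R(t+,\sigma)$ for $t<1$, and $C_1=R(1,\sigma)$. Then $C$ is a bounded càdlàg payoff, and $C\ge R(\cdot,\sigma)$ because $L\le U$. A right-continuous process dominates $C$ if and only if it dominates $R(\cdot,\sigma)$.

Since $R((\tau+1/n)\wedge1,\sigma)\to C_\tau$, we also have $\sup_\tau E^P[C_\tau]=\sup_\tau E^P[R(\tau,\sigma)]$. By (AD), the price equals $\inf_\sigma\sup_\tau\sup_PE^P[R(\tau,\sigma)]$. Apply Theorem 2. ∎

## 7. Proof of Theorem 3

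Theorem 2 gives the value $V$ of the Dynkin game and a time $\sigma^*$ with $\hat{\mathbb E}[R(\tau,\sigma^*)]\le V$ for all $\tau$. It remains to find $\tau^*$ with $\hat{\mathbb E}[R(\tau^*,\sigma)]\ge V$ for all $\sigma$. The idea is to let the volatility signal when to stop.

Since $L\le U$, for $\tau\le\tau'$ and every $\sigma$,
$$R(\tau',\sigma)\ge R(\tau,\sigma)-\sup_{\tau\le u\le\tau'}|L_u-L_\tau|.\tag{9}$$
By Theorem 2, choose $P_n$ and $\tau_n$ with
$$\inf_\sigma E^{P_n}[R(\tau_n,\sigma)]>V-1/n.$$
By (9) and dominated convergence, we may round $\tau_n$ upward. So we may assume that it takes finitely many positive values $q$, with $\{\tau_n=q\}\in\mathcal F_q$.

The pathwise construction of quadratic variation gives a progressive $\Gamma$-valued process $\hat a$ with $d\langle B\rangle_t=\hat a_t\,dt$ under every $P\in\mathcal P$ (see [16]). The laws of $\hat a$ under the measures $P_n\otimes dt$ have countably many atoms in total. Since $\Gamma$ is uncountable, we can choose distinct $a_1,a_2,\ldots\in\Gamma$ outside this set of atoms.

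Let $Q_n\in\mathcal P$ follow $P_n$ until $\tau_n$ and then continue as a Brownian motion with covariance $a_n$. Each $R(\tau_n,\sigma)$ is $\mathcal F_{\tau_n}$-measurable, so it has the same expectation under $Q_n$ and $P_n$. Choose $\delta_n>0$ such that $\tau_n'=(\tau_n+\delta_n)\wedge1$ satisfies
$$E^{Q_n}\Big[\sup_{\tau_n\le u\le\tau_n'}|L_u-L_{\tau_n}|\Big]<1/n.$$
Define
$$\tau^*=\inf\Big\{t:\ \sum_k\frac1{\delta_k}\int_0^t1_{\{\hat a_u=a_k\}}\,du\ge1\Big\}\wedge1\in\mathcal T.$$
Under $Q_n$, the sum equals $(t-\tau_n)^+/\delta_n$, so $\tau^*=\tau_n'$ a.s. By (9), for every $\sigma$ and $n$,
$$\hat{\mathbb E}[R(\tau^*,\sigma)]\ge E^{Q_n}[R(\tau_n',\sigma)]\ge V-2/n.$$
This proves the saddle point property.

For $\sup_\tau\hat{\mathbb E}[X_\tau]$, use the same construction with $L=U=X$ and $\sigma\equiv1$, starting from a maximising sequence $(P_n,\tau_n)$. Attainment of $\inf_\sigma\hat{\mathbb E}[X_\sigma]$ follows from Theorem 1. ∎

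## 8. Sharpness

All examples use the $G$-expectation with $d=1$ and $\Gamma=[1,2]$. Let $P_x$ be the law of Brownian motion with variance $x$. Put $\zeta=2\int_0^{1/2}\hat a_u\,du\in[1,2]$, so that $\zeta=x$ $P_x$-a.s.

**Example A: (X1) cannot be dropped.** Let
$$\rho=\inf\Big\{t:\int_0^t(\hat a_u-1)\,du>0\Big\}\wedge1.$$
Put $X_t=0$ if $\rho=0$ or $0<t<\rho$, and $X_t=1$ otherwise. The paths are step functions, so (X2) holds.

For each $P$, we have $E^P[X_\delta]=P(0<\rho\le\delta)\to0$ as $\delta\downarrow0$. So the right side of (1) is $0$.

Now fix $\sigma$. Under the law with variance $1$ until time $\delta$ and variance $2$ afterwards, the expectation of $X_\sigma$ is $1-P_1(0<\sigma<\delta)$. This tends to $1$ as $\delta\downarrow0$. So the left side of (1) is $1$.

**Example B: (X2) cannot be dropped.** Let $\mathcal N=\mathbb N^{\mathbb N}$. There is a closed set $F\subset\mathcal N\times\mathcal N$ with nonempty sections and no Borel selector [10, §18]. Identify the first factor with $[1,2]$ by a Borel isomorphism.

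Let $\phi:\mathcal N\to[\frac12,1)$ be an order isomorphism for the lexicographic order, and put $K_x=\phi(F_x)$. A lexicographically decreasing sequence converges coordinatewise to its infimum. Hence $K_x$ is closed under decreasing limits, and $X_t=1_{\{t\notin K_\zeta\}}$ is a bounded payoff satisfying (X1).

By (F3), under each $P$ there is an $\mathcal F_{1/2}$-measurable time lying a.s. in $K_\zeta$. So the right side of (1) is $0$.

Suppose $\hat{\mathbb E}[X_\sigma]<1$ for some $\sigma\in\mathcal T$. The laws $\mu_x$ of $\sigma$ under $P_x$ form a Borel kernel with $\mu_x(K_x)>0$ for all $x$. A Borel set whose sections have positive mass under a Borel kernel has a Borel selector [10, 18.7]. This contradicts the choice of $F$. So the left side of (1) is $1$.

**Example C: time discretisation fails.** Let $\psi:\mathbb R\to[0,1]$ be continuous and vanish outside $(0,1)$, with $\psi(\frac12)=1$. Put $h=(\zeta-1)/2$ if $\zeta>1$, and $h=\frac12$ otherwise. The payoff
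$$X_t=1-\psi\big((t-\tfrac12)/h\big)$$
is bounded and has continuous paths. Stopping at $(1+h)/2$ shows that the value is $0$.

For any finite grid, take $x>1$ close enough to $1$. Then $X=1$ at every grid point, $P_x$-a.s. So the game restricted to any finite grid has value $1$.
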